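\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\LA}{\mathrm{LA}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Classification of Wild Models of Linear Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C62, 03C45; Secondary 11H06, 11A55}
\keywords{linear arithmetic, definability of multiplication, continued fractions, NIP}

\begin{abstract}
Glivick\'y and Pudl\'ak showed that a nonstandard model of Peano arithmetic contains two scalars such that addition and multiplication by these scalars define multiplication on an infinite initial segment. We determine all systems of scalars with this property. The exceptions are exactly the systems of \emph{Pell type}, which are described in terms of the geometry of numbers.

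In particular, multiplication on an infinite initial segment is definable from the scalars $a,b$ whenever the continued fraction of $a/b$ is not piecewise periodic. If the Euclidean algorithm on $a<b$ takes at least a constant times $\log b$ steps, then it is definable unless $a$ and $b$ are Laurent polynomials in one power of a quadratic unit, and in that case it is not. We also determine which of these models are NIP.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about an expansion of Presburger arithmetic is how much multiplication it defines. We consider this question for the linear arithmetics $\LA_\kappa$ of \cite{Gli}, in which one may multiply by $\kappa$ fixed elements, called scalars. Their natural models are obtained from a model of Peano arithmetic ($\PA$) by choosing the scalars and forgetting all other products. We call such a model \emph{wild} if it defines multiplication on an infinite initial segment.

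\medskip

With one scalar there are no wild models, by the quantifier elimination results of \cite{Gli}. Glivick\'y and Pudl\'ak \cite[Theorem 3.1]{GP} proved that two scalars can give a wild model. They wrote a table of squares into a continued fraction and built the scalars from it. Encodings in continued fractions were later used for hardness results on Presburger formulas with few variables \cite{NP} or two parameters \cite{BGNW}. In these arguments the scalars are constructed for the purpose, so they do not tell whether given scalars are wild.

\medskip

In this paper we classify the wild models among all these reducts of models of $\PA$, for any number of scalars (Theorem \ref{thm:main}). The criterion concerns the reduced bases of lattices defined by linear forms in which the coefficients are scalars. These bases generalize the convergents of a continued fraction. Roughly, a model avoids being wild exactly when each such lattice has finitely many reduced bases apart from periodic stretches, all these stretches come from one Pell equation and have commensurable lengths, and no other numbers of comparable size occur.

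\medskip

Section \ref{sect:appl} contains applications. A model is wild as soon as one ratio of scalars has a continued fraction that is not piecewise periodic. For scalars $a<b$ on which the Euclidean algorithm takes at least a constant times $\log b$ steps, the classification is completely explicit, and all algebraically independent pairs are wild. Consecutive Fibonacci numbers give a model that is neither wild nor NIP. We also characterize the NIP models. For reducts of models of $\PA$, this solves the characterization problem for NIP posed in \cite[Section 5]{GP}.

\medskip

The closest analogue of our theorem concerns the reals. By Hieronymi and Tychonievich \cite{HT} and Hieronymi \cite{H16,H19}, an expansion of $(\R,<,+,\Z)$ by real scalars defines multiplication unless the scalars lie in one quadratic field. From these papers we take the ideas of decoding by good approximations and of defining digits and sets of positions in a quadratic numeration system. Our scalars may be nonstandard and of very different sizes, so the argument has to work at all scales at once. Other borrowed ideas are credited where they are used.

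\section{Preliminaries}

\subsection{Wild models}
Let $\M\models\PA$ be nonstandard, let $\Z_M$ be its ring of integers and $\Q_M$ its field of fractions. Let $R\subseteq\Z_M$ be the ring generated by the scalars and $K$ its field of fractions. A formula mentions only finitely many scalars, so we assume that $R$ is countable. We identify the model of linear arithmetic with the ordered module
\[\M_R=\langle \Z_M,0,1,+,\le,(x\mapsto rx)_{r\in R}\rangle .\]
\emph{Definable} means definable with parameters in $\M_R$, and \emph{internal} means definable with parameters in $\M$. A linear inequality with coefficients in $K$ and an arbitrary constant term is definable. A number is \emph{finite} if it is bounded by a standard integer. We write $x=O(y)$ if $x/y$ is finite, and $x\asymp y$ if also $y=O(x)$. ``Finitely many'' always means a standard number.

We say that $\M_R$ is \emph{wild} if a formula without parameters defines multiplication on $[0,L]^2$ for some nonstandard $L$. By overspill it is enough that it does so on $\N^2$. Hence wildness is not affected by passing to an elementary extension, and \emph{we assume from now on that $\M$ is $\aleph_1$-saturated}.

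\begin{lem}\label{lem:shatter}
Suppose that for every standard $N$, every subset of $[1,N]$ is cut out of $[1,N]$ by an instance of one fixed formula $\varphi(x,\bar p)$. Then $\M_R$ is wild.
\end{lem}

\begin{proof}
Let $\sigma(x,y)$ say that, for some $\bar p$, the increasing list consisting of $0$ and the positive solutions of $\varphi(\cdot,\bar p)$ up to $y+2x+1$ starts with $0,1$, ends with $y,y+2x+1$, and has all second differences equal to $2$. By induction in $\M$, $\sigma(x,y)$ implies $y=x^2$. The converse holds for standard $x$. Now use $2xy=(x+y)^2-x^2-y^2$.
\end{proof}

\subsection{Quadratic units}\label{sect:units}
By a \emph{unit} $\eps$ we mean a real number $\eps>1$ such that $\eps+\eps^{-1}$ is a standard integer. Every real quadratic field contains one. Put $k=\Q(\eps)$ and $\OO=\Z_M[\eps]$. We write $\bar\xi$ for the conjugate of $\xi$ and $\Tr\xi=\xi+\bar\xi$. A nonzero $\xi\in\OO$ satisfies $|\xi\bar\xi|\ge1$, and $\xi$ is standard if $\xi$ and $\bar\xi$ are finite.

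For $x\ge0$ and $i\in\Z_M$, let $T_i(x)$ be the largest $\xi\in\OO$ with $\xi\le x$ and $|\bar\xi|\le\eps^{-i}$. The set $\{\xi\in\OO:|\bar\xi|\le1\}$ has bounded gaps, so $x-T_i(x)\le C\eps^i$ for a fixed standard $C$. Therefore the \emph{digits}
\[d_i(x)=\eps^{-i}\bigl(T_i(x)-T_{i+1}(x)\bigr)\]
lie in a fixed finite subset of $\Z[\eps]$. If $x\le\eps^r$ is an integer, then $T_i(x)=x$ for $i\le-r$ and $T_i(x)=0$ for $i>r$. So its digits vanish for $|i|>r$, and $x=\sum_i d_i(x)\eps^i$.

\subsection{Frames and boxes}
A \emph{frame} is a tuple $g=(\ell_1,\dots,\ell_d)$ of linearly independent linear forms over $K$ on the lattice $L=\Z_M^d$, where $d$ is standard. A \emph{box} is a tuple $t=(t_1,\dots,t_d)$ of positive \emph{sides}, taken from $\Q_M$ or, when convenient, from $\Q_M(\eps)$. The \emph{$t$-coordinates} of a vector $w$ are the numbers $\ell_j(w)/t_j$, and $\|w\|_t$ is the largest of their absolute values. We call $w$ \emph{$t$-bounded} if $\|w\|_t$ is finite. The box is \emph{empty} if $\|w\|_t>1$ for all nonzero $w\in L$.

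The box is \emph{$C$-balanced} if $L$ has a basis such that its matrix of $t$-coordinates and the inverse of this matrix have entries of absolute value at most $C$. It is \emph{balanced} if this holds with a standard $C$, and the basis is then called \emph{reduced}. In this case $\prod t_j\asymp|\det g|$, and the $t$-bounded vectors of $L$ are the standard integer combinations of a reduced basis. Taking standard parts of $t$-coordinates maps them isomorphically onto a lattice $\Lambda_t\subseteq\R^d$.

For example, let $\theta\in K$ have convergents $p_i/q_i$. For the frame $(y,\theta y-x)$, the box $(q_i,1/q_i)$ is balanced, with reduced basis $(p_i,q_i),(p_{i-1},q_{i-1})$.

\begin{prop}[Davenport]\label{prop:dav}
For every $d$ there is a standard $C_d$ such that every empty box $t$ satisfies $t\le t'$, side by side, for some $C_d$-balanced box $t'$.
\end{prop}

This is a case of Davenport's lemma (\cite{Dav}, see \cite[Chapter IV, \S3]{Sch}): if the sides of a box are multiplied by its successive minima in a suitable order, then all successive minima of the new box lie between positive constants depending only on $d$. The proof is elementary and goes through in $\PA$. Comparing volumes, we get two consequences.
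\begin{itemize}
\item[(B1)] If $\prod t_j\asymp|\det g|$ and no nonzero $w\in L$ has infinitesimal $\|w\|_t$, then $t$ is balanced.
\item[(B2)] A $C$-balanced box differs from some $C_d$-balanced box by factors bounded in terms of $C$ and $d$.
\end{itemize}

We use three constructions. Let $t,t'$ be balanced boxes for frames $(\ell_j)$ on $L$ and $(\ell'_l)$ on $L'$.
\begin{itemize}
\item The \emph{dual} frame on $L^*$ sends $\phi=\sum\phi_j\ell_j$ to $(\phi_j)$. The box $t^*=(1/t_j)$ is balanced.
\item For the frame $(\ell_j\otimes\ell'_l)$ on $L\otimes L'$, the box $t\otimes t'=(t_jt'_l)$ is balanced. An endomorphism of $L$ is called $t$-bounded if it is bounded for $t\otimes t^*$. Its standard part is then an endomorphism of $\Lambda_t$.
\item An \emph{extension} is a frame on $L\oplus L'$ that consists of the forms $\ell_j(w)+h_j(w')$ and $\ell'_l(w')$, where the $h_j$ are arbitrary forms over $K$. The box $(t,t')$ is balanced. Indeed, reduced bases $(e_j)$ and $(e'_l)$ give a reduced basis $(e_j,0),(f_l,e'_l)$, where the $f_l$ are found by rounding. Direct sums are extensions.
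\end{itemize}

\subsection{Rigidity}
For a balanced box $t$, let $\DD(t)$ be the $\Q$-algebra of real diagonal matrices that map $\Q\Lambda_t$ into itself. It is a product of totally real number fields. Each coordinate $j$ gives an embedding of one factor, and all embeddings of a factor occur equally often.

The coordinate $j$ is \emph{rigid} if all elements of $\DD(t)$ have a rational $j$th entry. The box is \emph{rigid} if all its coordinates are. A vector of $L$ is \emph{rigid} if it is bounded for some balanced box and its standard part there is supported on rigid coordinates. In the example above, a box $(q_i,1/q_i)$ in the interior of an infinitely long periodic stretch of standard partial quotients is not rigid.

Let $R^\sharp\subseteq\Z_M$ be the ring generated by the entries of all rigid vectors, for all frames. It contains $R$, since $(1,r)$ is rigid for the frame $(x,y-rx)$ and the box $(1,1)$.

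\begin{lem}\label{lem:rigid}
Let $t,t'$ be balanced.
\begin{enumerate}
\item[(a)] We have $\DD(t^*)=\DD(t)$ and $\DD(t\otimes t')=\DD(t)\otimes\DD(t')$. Rigid coordinates of $t$ and $t'$ stay rigid in an extension.
\item[(b)] Take two different embeddings of a factor of $\DD(t)$. Put $v_j=1$ on the coordinates of the first, $v_j=-1$ on those of the second, and $v_j=0$ elsewhere. Then for every standard $m\ge1$ there is a balanced box with lattice $\Lambda_t$ whose sides agree with $m^{v_j}t_j$ up to factors bounded independently of $m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first equality follows by transposition. Write $D\in\DD(t\otimes t')$ as $\sum A_r\otimes B_r$, where $(B_r)$ is a basis of $\operatorname{End}(\Q\Lambda_{t'})$. The $B_r$ are independent over $\R$, so each $A_r$ is diagonal. The same argument applies on the other side. In an extension, the standard lattice meets the first coordinate subspace in $\Lambda_t$ and projects onto $\Lambda_{t'}$. So an element of its algebra restricts to elements of $\DD(t)$ and $\DD(t')$.

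(b) Extend the units of the factor by $1$ on the other factors. Those that are totally positive and preserve $\Lambda_t$ have finite index in the unit group. By Dirichlet's unit theorem, one of them has entries within a bounded factor of $m^{v_j}$. Multiply the sides of $t$ by numbers whose standard parts are these entries.
\end{proof}

A \emph{cut} is a convex subring $I\subseteq\Z_M$ with a countable cofinal subset. A number is \emph{$I$-bounded} if its absolute value is at most an element of $I$, and \emph{$I$-large} otherwise. It is \emph{$I$-infinitesimal} if it is zero or its inverse is $I$-large. Two balanced boxes for a frame are in the same \emph{$I$-class} if all $t_j/t'_j$ and $t'_j/t_j$ are $I$-bounded. Consider the condition
\begin{itemize}
\item[(P1)] every frame has only finitely many $I$-classes of balanced boxes.
\end{itemize}

\begin{lem}\label{lem:class}
Assume \textup{(P1)} and fix an $I$-class. Its $C_d$-balanced boxes differ from each other by factors bounded by a single $X\in I$. It contains rigid boxes $t^-,t^+$ such that $\Phi(t^-)=O(\Phi(t))$ and $\Phi(t)=O(\Phi(t^+))$ for all $t$ in the class, where $\Phi(t)=\prod_jt_j^{3^j}$.
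\end{lem}

\begin{proof}
Choose representatives of the classes. Each $C_d$-balanced box is within a factor $X$ of a representative, for some $X$ in a countable cofinal subset of $I$. By saturation one $X$ suffices. So the $C_d$-balanced boxes of the class form an internal set. Choose $t^+$ in this set with $\Phi(t^+)$ maximal up to a factor $2$. Suppose it is not rigid. In Lemma \ref{lem:rigid}(b) we have $\sum 3^jv_j\ne0$, and we may take this sum positive. For large $m$, (B2) then contradicts the choice of $t^+$. The box $t^-$ is found in the same way.
\end{proof}

\section{Wild models of linear arithmetics}

For a unit $\eps$ and $n\in M$, put
\[I_n=\{x\in\Z_M:|x|\le N\eps^{Nn}\text{ for some standard }N\}.\]
A \emph{Pell number} (for $\eps$ and $n$) is an element of $\Z_M$ of the form $P(\eps^{\lfloor n/N\rfloor})$, where $N\ge1$ is standard and $P$ is a standard Laurent polynomial over $\Q(\eps)$. We say that $R$ is of \emph{Pell type} if there are $\eps$ and $n$ such that $I=I_n$ satisfies (P1) and
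\begin{itemize}
\item[(P2)] every element of $R^\sharp\cap I$ is a Pell number.
\end{itemize}
We allow $n=0$. Then $I=\Z$ and (P2) is trivial, while (P1) says that each frame has finitely many balanced boxes up to finite factors. In this case $R$ is of \emph{finite type}.

\begin{thm}\label{thm:main}
The model $\M_R$ is wild if and only if $R$ is not of Pell type.
\end{thm}

In subsections \ref{sect:drift}--\ref{sect:pell} \emph{we assume that $\M_R$ is not wild}. We first show that an infinite family of balanced boxes must then have many common lattice vectors. Applied to endomorphisms, this produces $\eps$ and $I$ and gives (P1). We then use numeration in base $\eps$ to prove (P2). The converse is proved in subsection \ref{sect:tame}.

\subsection{Drifts}\label{sect:drift}
A \emph{drift} is a sequence $(t_\alpha)_{\alpha\in\Q}$ of balanced boxes for one frame that is indiscernible in $\M$ over $R$. By Ramsey's theorem and saturation, any infinite sequence of $C$-balanced boxes yields a drift. It can be chosen indiscernible over any given countable set of parameters, and it inherits the first-order properties over these parameters that all increasing tuples of the original sequence share.

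By indiscernibility, each coordinate $j$ of a drift is of one of three kinds. It is \emph{growing}, \emph{shrinking} or \emph{neutral} according as $t_{\beta,j}/t_{\alpha,j}$ is infinite, infinitesimal or infinitely close to $1$ for all $\alpha<\beta$. Let $J$ be the set of neutral coordinates. The \emph{neutral part} of a vector is the point of $\R^J$ formed by the standard parts of its neutral coordinates.

\begin{prop}\label{prop:drift}
For $\alpha<\beta$, the neutral parts of the vectors of $L$ that are both $t_\alpha$-bounded and $t_\beta$-bounded span $\R^J$.
\end{prop}

\begin{proof}
By saturation, the set of neutral parts of the vectors bounded for given boxes depends only on the type of these boxes. So the span $H$ in question does not depend on $\alpha<\beta$. Suppose that the $j$th unit vector $u$ of $\R^J$ is not in $H$. We verify the hypothesis of Lemma \ref{lem:shatter}.

\smallskip\emph{Step 1: we may assume that the $j$th side is $1$.}
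Pass to the drift $(t_\alpha\otimes t_0^*)_{\alpha>0}$. Let $(e_r)$ be a reduced basis for $t_0^*$. A vector $\sum w_r\otimes e_r$ is bounded for $t_\alpha\otimes t_0^*$ exactly when all $w_r$ are $t_\alpha$-bounded. So $H$ is replaced by $H\otimes\R^d$, which does not contain the unit vector with index $(j,j)$. The corresponding side is infinitely close to $1$. From now on we write $h=\ell_j$.

\smallskip\emph{Step 2: we may let only two sides move.}
Give the non-neutral coordinates $l$ distinct indices $\alpha(l)\in\Q$, and form the box with sides $t_{\alpha(l),l}$ and the same neutral sides as before. The span of the neutral parts of its bounded vectors depends only on the order of the indices. If all shrinking coordinates precede all growing ones, the box contains some $t_\alpha$ up to finite factors, and the span is $\R^J$. In the opposite order the span lies in $H$. We can pass from the first order to the second by swapping adjacent shrinking and growing coordinates. At one of these swaps $u$ leaves the span.

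Let $U$ be the growing form and $V$ the shrinking form in this swap. Freeze all other sides, and call them $t_l$. The indices of $U$ and $V$ still range over an open interval, which we relabel by $\Q$. Write $(s_\alpha,\tau_\beta)$ for the box in which $U$ has the side $s_\alpha$ and $V$ has the side $\tau_\beta$. There are standard $c,\rho\ge1$ with the following properties.
\begin{itemize}
\item If $\alpha<\beta$, the neutral part $x$ of any bounded vector satisfies $|x_j|\le c\max_{l\ne j}|x_l|$.
\item If $\alpha>\beta$, the neutral parts of the bounded vectors form a group $\Gamma$, independent of $\alpha,\beta$, and every point of $\R u$ is within distance $\rho$ of $\Gamma$.
\end{itemize}

\smallskip\emph{Step 3: coding.}
Put $c_1=4c\rho+1$ and fix a standard integer $D>2(c_1+\rho+1)$. For standard $x\ge1$ choose $\gamma(x)\in\Gamma$ within distance $\rho$ of $Dxu$. For $p\in\N$ choose a vector $v_p(x)$ with neutral part $\gamma(x)$ that is bounded for $(s_{p+2/3},\tau_{p+1/3})$. Then $U(v_p(x))/s_{p+1}$ and $V(v_p(x))/\tau_p$ are infinitesimal. We call $p$ the place of this vector.

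Let $S=\{x_0,\dots,x_{r-1}\}\subseteq[1,N]$. Put
\[z=\sum_{i<r}\bigl(v_{16i}(x_i)-v_{16i+12}(x_i)\bigr),\qquad y=\sum_{i<r}\bigl(v_{16i+4}(1)-v_{16i+8}(1)\bigr).\]
The vector $z$ stores $S$, and $y$ marks where $z$ can be read. Let $z_{<p}$ and $y_{<p}$ be the sums of the terms at places below $p$. Let $\Omega$ be the set of $w\in L$ with $|\ell_l(w)|\le2\rho t_l$ for the neutral $l\ne j$, and $|\ell_l(w)|\le Ct_l$ for $l=j$ and for the frozen non-neutral $l$. We take the standard number $C$ so large that $\Omega$ contains all $z_{<p}$, $y_{<p}$ and $v_p(1)$ with $p\le16r$.

Call a pair $(s,\tau)$ \emph{free} if all $w,w'\in\Omega$ with $|U(w-w')|\le2s$ and $|V(w-w')|\le2\tau$ satisfy $|h(w-w')|\le c_1$. Decreasing $s$ or $\tau$ preserves freeness. The pair $(s_\alpha,\tau_\beta)$ is free if $\alpha<\beta$. For $0\le p\le16r$ the pair $(s_{p+1},\tau_p)$ is not free, because of $v_p(1)$ and $0$. Say that $w\in\Omega$ \emph{approximates $z$ at} $(s,\tau)$ if $|U(w)|\le s$ and $|V(z-w)|\le\tau$. We claim that $x\in[1,N]$ lies in $S$ if and only if
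\begin{quote}
there are a free pair $(s,\tau)$ with $s\le s_{16r}$, $\tau\le\tau_0$, and vectors $w,w'$ approximating $z,y$ at $(s,\tau)$, such that $|h(w)-Dx|<D/2$ and $h(w')>D/2$.
\end{quote}
After scaling $U$ and $V$ to have coefficients in $R$, we can let $s,\tau$ range over $M$. The condition is then an instance of a formula that does not depend on $N$ or $S$.

For $x=x_i$ it is satisfied by $(s_{16i+5},\tau_{16i+8})$, $z_{<16i+5}$ and $y_{<16i+5}$. Conversely, suppose that it holds. Then $r>0$, since otherwise $0$ also approximates $y$. Let $p\ge1$ be least with $s\le s_{p+1}$. Then $\tau\le\tau_{p-1}$, because $(s,\tau)$ is free. Suppose that $z$ has no term at the places $p-2,\dots,p+1$. Then $z_{<p}$ approximates $z$ at $(s_{p-2},\tau_{p+2})$. The pair $(\max(s,s_{p-2}),\max(\tau,\tau_{p+2}))$ is free, as each of its four possible values is. Hence $|h(w)-h(z_{<p})|\le c_1$. The same reasoning applies to $y$ and $w'$.

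Exactly one of these four places is a multiple of $4$. If it is $0$ or $12$ modulo $16$, then $y$ has no term there and $h(y_{<p})$ is infinitesimal. This contradicts $h(w')>D/2$. So the place is $16i+4$ or $16i+8$ with $i<r$. Then $z$ has no term there, and $z_{<p}$ has neutral part $\gamma(x_i)$. Thus $|h(w)-Dx_i|<D/2$, and $x=x_i$.
\end{proof}

\begin{cor}\label{cor:proj}
In a drift, the projection onto the neutral coordinates lies in $\DD(t_0)$.
\end{cor}

\begin{proof}
A vector bounded for $t_{-1}$ and $t_1$ has infinitesimal non-neutral $t_0$-coordinates. So $\R^J$ is spanned by vectors of $\Lambda_{t_0}$. The same holds for the dual lattice. Hence the complementary coordinate subspace is also spanned by vectors of $\Lambda_{t_0}$.
\end{proof}

\subsection{The unit and the cut}

\begin{lem}\label{lem:field}
There is a real quadratic field $k$ such that every factor of every $\DD(t)$ is $\Q$ or $k$.
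\end{lem}

\begin{proof}
Suppose a factor $F$ has degree at least $3$. The boxes of Lemma \ref{lem:rigid}(b) yield a drift with lattice $\Lambda_t$ in which some, but not all, embeddings of $F$ are neutral. By Corollary \ref{cor:proj}, the field $F$ has a nontrivial idempotent, which is absurd. Two different quadratic fields would give a factor of degree $4$ in a tensor product.
\end{proof}

We fix $k$ and a unit $\eps\in k$. In a drift, put $j$ and $l$ in the same \emph{block} if $t_{\alpha,j}/t_{\alpha,l}$ is independent of $\alpha$ up to finite factors.

\begin{lem}\label{lem:centre}
For every drift there is a $\Q$-algebra $Z$ of endomorphisms of $L$ with standard denominators, bounded for $t_{-1}$ and $t_1$, with the following properties. For $-1<\alpha<1$, the standard part embeds $Z$ in $\DD(t_\alpha)$, and the diagonal entries give a bijection between the blocks and the homomorphisms $Z\to\R$. The block of a factor $\Q$ of $Z$ is neutral. Every other factor is $k$, and for $j,l$ in its two blocks, $t_{\alpha,j}t_{\alpha,l}$ is independent of $\alpha$ up to finite factors.
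\end{lem}

\begin{proof}
Let $E$ be the ring of endomorphisms of $L$ bounded for $t_{-1}$ and $t_1$. Apply Proposition \ref{prop:drift} to $(t_\alpha\otimes t_\alpha^*)$. It shows that the standard part at $t_\alpha$ identifies $E\otimes\R$ with the algebra of all block diagonal matrices. Let $Z$ be the centre of $E\otimes\Q$. Then $Z\otimes\R$ consists of the matrices that are scalar on each block. Diagonal entries do not depend on $\alpha$, and they lie in $k$ by Lemma \ref{lem:field}.

Let $\pi$ be the idempotent of a factor, and $J_\pi$ the union of its blocks. The matrix of $\pi$ in a reduced basis for $t_\alpha$ is standard. So $L\cap\pi(\Q L)$ has a basis of $t_\alpha$-bounded vectors, and their standard parts form a basis of $\R^{J_\pi}$. Therefore $\prod_{j\in J_\pi}t_{\alpha,j}$ agrees, up to a finite factor, with the determinant of the forms $(\ell_j)_{j\in J_\pi}$ on this fixed lattice. The last two assertions follow, since the two blocks of a factor $k$ have the same size.
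\end{proof}

The field $K$ need not contain a good approximation to $\eps$. We use approximate copies of $\OO$ inside frames instead. Let $q\in\Z_M$, and let $X$ be infinite. A \emph{window at $q$ of width $X$} consists of a frame on $L$, a balanced box $t$ with $t_1=\eps^q$ and $t_2=\eps^{-q}$, a $\Z_M$-linear map $f:\OO\to\Q L$, and a form $\tr$ with standard rational coefficients. We require that $\tr\circ f=\Tr$ and that, for $\xi=1,\eps$, the $t$-coordinates of $f(\eps^q\xi)$ are
\begin{equation}\label{eq:window}
(\xi,\bar\xi,0,\dots,0)+O(1/X).
\end{equation}
By linearity, \eqref{eq:window} holds for all $\xi$, with the error $O((|\xi|+|\bar\xi|)/X)$.

The span of $f(\OO)$ is the common kernel of finitely many $t^*$-bounded elements of $L^*$. By \eqref{eq:window}, their first two $t^*$-coordinates are $O(1/X)$. As they take integer values, we get the following, with a standard $m$ that depends only on the window.
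\begin{itemize}
\item[(W)] If the first two $t$-coordinates of $w\in L$ are $O(X^{1/2})$ and the others are infinitesimal, then $w\in f(\frac1m\OO)$.
\end{itemize}

\begin{lem}\label{lem:slide}
\begin{enumerate}
\item[(a)] Given a window at $q$ of width $X$ and $\eps^{4|i|}\le X$, the box $t(i)=(\eps^{q+i},\eps^{-q-i},t_3,\dots,t_d)$ gives a window at $q+i$ of width $X^{1/2}$.
\item[(b)] If there is a window at $0$ of width $X$, then there is one of width $X^{1/2}$ at every $q$ such that $\eps^{|q|}$ is bounded by a standard power of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The new error is $O(\eps^{2|i|}/X)$. If $w\in L$ has infinitesimal $t(i)$-norm, then $w=f(\xi)$ with $\xi\in\frac1m\OO$ by (W). Moreover $\xi\bar\xi$ is infinitesimal, so $w=0$. Thus $t(i)$ is balanced by (B1).

(b) By (a), it suffices to combine windows at $q$ and $q'$ of the same width into one at $q+q'$. Since $k\otimes k\cong k\times k$, there is a linear map $\iota:\OO\to\Q(\OO\otimes\OO)$ such that the four pairs of embeddings send $\iota(\xi)$ to $\xi,\bar\xi,0,0$, the zeros belonging to the mixed pairs. It satisfies $\iota(\eps^{q+q'}\xi)=(\eps^q\otimes\eps^{q'})\iota(\xi)$. Take the box $t\otimes t'$ with $(1,1)$ and $(2,2)$ as its first two coordinates, the map $(f\otimes f')\circ\iota$, and the form $\tr\otimes\tr'$.
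\end{proof}

Let $I$ be the least convex subring of $\Z_M$ that bounds the widths of all windows at $0$. If there are no such windows, then $I=\Z$. Once the frame and all standard data and constants of a window at $0$ are fixed, the possible widths form an internal set. This set is bounded, because $\ell_1(f(\eps))$ is a rational approximation to $\eps$ with a bounded denominator. There are countably many such choices, so $I$ is a cut.

\begin{prop}\label{prop:P1}
The cut $I$ satisfies \textup{(P1)}.
\end{prop}

\begin{proof}
Otherwise, by (B2), there is a drift whose boxes lie in different $I$-classes and which is indiscernible over a cofinal subset of $I$. Divide the coordinates into three groups: $J_+$ and $J_-$ contain those that grow and shrink by $I$-large factors, and $J_0$ contains the rest. By Lemma \ref{lem:centre}, $|J_+|=|J_-|>0$, and there are $\Pi,A\in Z$ whose standard parts are $1,1,0$ and $\eps,\bar\eps,0$ on $J_+,J_-,J_0$ respectively.

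Consider the matrices of $t_0$-coordinates of $\Pi$ and $A$. Entries joining different groups are $I$-infinitesimal, because $\Pi$ and $A$ are bounded for $t_{-1}$ and $t_1$. We have $A(A-\eps)(A-\bar\eps)=0$ exactly. So the submatrix $A_+$ on $J_+$ satisfies this equation up to an $I$-infinitesimal error. As $A_+(A_+-\bar\eps)$ has a finite inverse, $A_+-\eps$ is $I$-infinitesimal. The same argument applies to the other groups and to $\Pi$. Thus both matrices differ from their standard parts by $I$-infinitesimals.

Now change the frame on $L\otimes L^*$. Let $\ell_1$ be a diagonal entry from $J_+$ and $\ell_2$ one from $J_-$. Subtract $\ell_1$ from the other diagonal entries in $J_+$, and $\ell_2$ from the other ones in $J_-$. All these forms have side $1$, so $t_0\otimes t_0^*$ stays balanced. Put $f(1)=\Pi$ and $f(\eps)=A$, and let $\tr$ be the trace divided by $|J_+|$. This is a window at $0$ of $I$-large width, a contradiction.
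\end{proof}

If $I=\Z$, then $R$ is of finite type and we are done. In the next subsection we assume $I\ne\Z$.

\subsection{Pell numbers}\label{sect:pell}

\begin{lem}\label{lem:sparse}
Every $\gamma\in R^\sharp\cap I$ is a finite sum
\begin{equation}\label{eq:sparse}
\gamma=\Tr(c_1\eps^{p_1})+\dots+\Tr(c_r\eps^{p_r})+c,
\end{equation}
where $c\in\Q$, $0\ne c_j\in k$, and all $p_j$ and $p_j-p_{j+1}$ are positive and infinite.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the $\Q$-algebra generated by the entries of all bounded vectors of all balanced boxes. Using direct sums and tensor products, we write each of its elements as $h(e)$, where $h$ is a standard rational form and $e$ is bounded for a balanced box $t'$. If $\eps^{|p|}$ is $I$-bounded and $c\in k$, a window at $p$ shows that $\Tr(c\eps^p)\in\mathcal A$. We prove the lemma for all $I$-bounded $\gamma=h(e)\in\mathcal A$.

A finite element of $\mathcal A$ lies in $\Q$. So let $\gamma\asymp\eps^q$ be positive and infinite. By Lemma \ref{lem:slide} there is $X$ such that $\gamma$ is bounded by a standard power of $X$ and there are windows of width $X$ at all $p\in[0,q]$. Take the window at $q$, and let $W$ be maximal with $\eps^{4W}\le X$. For standard $m$, say that $\xi\in\frac1{m!}\OO$ \emph{$m$-matches} $i\in[0,W]$ if
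\[|\gamma-\xi|\le m\eps^{q-i}\quad\text{and}\quad|\bar\xi|\le m\eps^{i-q}.\]
The indices matched by one $\xi$ form an interval. For large $m$, every $i$ is $m$-matched by $T_{q-i}(\gamma)$.

We claim that, for some $m$, among any $m$ indices there are two that are $m$-matched by the same $\xi$. If not, there is an increasing indiscernible sequence $(i_\alpha)_{\alpha\in\Q}$ in which this happens for no two terms and no $m$. Extend the frame of the window by the frame of $t'$, replacing $\ell_1(w)$ by $\ell_1(w)-h(w')$. The boxes $t_\alpha=(t(-i_\alpha),t')$ form a drift, and only its first two coordinates are non-neutral. The vector $(f(T_{q-i_0}(\gamma)),e)$ is $t_0$-bounded. The standard parts of the vectors $(f(\eps^{q-i_0}c),0)$, $c\in k$, span the plane of the first two coordinates. By Proposition \ref{prop:drift}, the standard parts of the vectors bounded for $t_{-1}$ and $t_1$ span its complement. So, after subtracting a vector of the former kind, we get a vector $(f(\xi),e)$ with $\xi\in\Q\OO$ that is bounded for $t_{-1}$ and $t_1$. The errors coming from \eqref{eq:window} are $O(\eps^{2W}/X)$. Hence $\xi$ $m$-matches $i_{-1}$ and $i_1$ for some $m$. This contradiction proves the claim.

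Choosing maximal matched intervals from left to right, we now divide $[0,W]$ into finitely many intervals, $m$-matched by $\xi_0,\dots,\xi_s$. Then $\xi_0\in k\eps^q$. If the $j$th interval starts at $i$, then $\xi_j-\xi_{j-1}\in k\eps^{q-i}$, since its quotient by $\eps^{q-i}$ and the conjugate of that quotient are finite. So $\xi_s$ is a finite sum of terms $c\eps^p$, and $\gamma-\xi_s=O(\gamma X^{-1/4})$. Let $\sigma$ be the sum of the terms with $p\ge0$. Then $\gamma-\Tr\sigma$ lies in $\mathcal A$ and is $O(\gamma X^{-1/4}+1)$. After finitely many repetitions with the same $X$ we reach a finite number. Finally, collect the terms whose exponents differ by standard amounts.
\end{proof}

Let $G$ be the set of $p\in\Z_M$ such that some rigid coordinate of some balanced box has a side $\asymp\eps^p$. By Lemma \ref{lem:rigid}(a), $G$ is a group containing $\Z$.

\begin{lem}\label{lem:exp}
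The exponents $p_j$ in \eqref{eq:sparse} lie in $G$.
\end{lem}

\begin{proof}
We allow $\gamma\in\Q R^\sharp$ and use induction on $r$. By Lemma \ref{lem:rigid}(a), $\gamma=h(e)$ for a standard rational form $h$ and a vector $e$ that is rigid for a box $t'$. Form the extension used in the last proof, for a window at $q=p_1$, and take the box $(t,t')$. The vector $(0,e)$ is bounded. Its standard part is $x=(x_1,0,\dots,0,x')$, where $x_1\ne0$ and $x'$ is supported on rigid coordinates.

The points of $\Q\Lambda_{(t,t')}$ in the plane of the first two coordinates are the $(c,\bar c,0,\dots,0)$ with $c\in k$. So any $D\in\DD(t,t')$ starts with entries $\delta,\bar\delta$, where $\delta\in k$. Let $P$ be a nonzero rational polynomial, with only rational roots, that vanishes at the entries of $D$ on the support of $x'$. Then $P(D)x=(P(\delta)x_1,0,\dots,0)$ is one of those points. Hence $P(\delta)=0$ and $\delta\in\Q$.

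So the first two coordinates are rigid, and $p_1\in G$. Also, a standard multiple of $(f(c_1\eps^{p_1}),0)$ is a rigid vector. Therefore $\Tr(c_1\eps^{p_1})\in\Q R^\sharp$, and we can subtract this term.
\end{proof}

It remains to show that $G$ is small. Fix a window at $0$ of width $X$, and let $W$ be maximal with $\eps^{8W}\le X$. We call the integers $i$ with $|i|\le W$ \emph{positions}.

Choose a standard $m_0$ with $m_0f(\OO)\subseteq L$. If $\xi\in\OO$ and $|\xi|+|\bar\xi|=O(\eps^{2W})$, the error in \eqref{eq:window} is $O(\eps^{-6W})$. Since $|\xi\bar\xi|\ge1$ for $\xi\neq0$, the numbers $\ell_1(f(\xi))$ and $\ell_2(f(\xi))$ have the signs of $\xi$ and $\bar\xi$. By (W), the set of all $m_0f(\xi)$ with $|\xi|,|\bar\xi|\le\eps^{2W}$ is defined by inequalities in the $\ell_j$ and congruences with a standard modulus. So $\M_R$ defines a copy of this part of $\OO$, with its addition and the orders by $\xi$ and by $\bar\xi$. A standard integer $x$ is recognized in this copy as the only $\xi$ for which $\ell_1(f(\xi))$ and $\ell_2(f(\xi))$ are within $1/2$ of $x$.

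Every $\xi$ with $\xi,\bar\xi>0$ is a nonnegative integer combination of two consecutive powers of $\eps$. So the powers of $\eps$ are the elements of this kind that are not sums of two others. We represent the position $i$ by $\eps^i$. The positions, their order, and the digits $d_i(x)$ of standard integers are then definable. The next lemma is a version of a fact from \cite{H16}.

\begin{lem}\label{lem:sets}
All internal sets of positions are defined by instances of one formula.
\end{lem}

\begin{proof}
Such a set is a union of four sets $S$ whose elements are at distance at least $4$. Put $z=\sum_{i\in S}\eps^i$. We claim that $i\in S$ if and only if some $\xi$ satisfies $|\bar\xi|\le\eps^{-i}/10$ and $|z-\xi-\eps^i|\le\eps^i/10$. Let $\xi_0$ be the sum of the terms of $z$ above $i$, and note that $\eps>2.6$. If $i\in S$, take $\xi=\xi_0$. If $i\notin S$, then $\bar\xi_0\eps^i$ and $(z-\xi_0)\eps^{-i}$ lie in $[0,2/5]$. A solution $\xi$ would give $\delta=\eps^{-i}(\xi_0-\xi)\in\OO$ with $1/2\le\delta\le11/10$ and $|\bar\delta|\le1/2$, which is impossible.
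\end{proof}

\begin{lem}\label{lem:refl}
If $p\in G$ and $|p|\le W/2$, then the map $p+i\mapsto p-i$, $|i|\le W/2$, on positions is definable.
\end{lem}

\begin{proof}
Let $t'$ have a rigid coordinate $j$ with $t'_j\asymp\eps^p$, and fix $i$. In the box $t'\otimes t(i)$, the coordinates $(j,1)$ and $(j,2)$ have sides $\asymp\eps^{p+i}$ and $\asymp\eps^{p-i}$. The first two entries of an element of $\DD(t(i))$ are conjugate elements of $k$. By Lemma \ref{lem:rigid}(a) and the rigidity of $j$, the same holds for the entries $(j,1)$ and $(j,2)$ in $\DD(t'\otimes t(i))$. In particular, no idempotent separates these two coordinates.

Let $B$ be a reduced basis for $t'\otimes t(i)$. Changing the sides by finite factors, assume that each form $\ell$ has the side $\max_{e\in B}|\ell(e)|$. Consider the type of $(B,p-i)$ in $\M_R$ over the position $p+i$ and the parameters that define the copy of $\OO$. It records the standard parts of the coordinates of $B$. For each standard $C$, it says that the vectors of norm at most $C$ are certain standard combinations of $B$. It also compares the two sides above with the two positions. So every realization $(B',p')$ gives a balanced box with the same standard lattice, whose two sides are within a fixed factor of $\eps^{p+i}$ and $\eps^{p'}$. If infinitely many $p'$ occurred, we would get a drift with this lattice in which $(j,1)$ is neutral and $(j,2)$ is not. This contradicts Corollary \ref{cor:proj}.

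So, for each $i$, some formula over $p+i$ and the fixed parameters has finitely many solutions, one of which is $p-i$. By saturation, a single formula with a standard bound on the number of solutions serves for all $i$. The rank of $p-i$ among these solutions is an internal function of $p+i$ with finitely many values. It is definable by Lemma \ref{lem:sets}.
\end{proof}

Composing the reflections in $0$ and $m$, we define the shift $i\mapsto i+2m$ for $|i|\le W/4$, whenever $m\in G$ and $|m|\le W/4$. Shifts with a long orbit give multiplication, in the spirit of Villemaire's theorem \cite{Vil}.

\begin{lem}\label{lem:orbit}
Let $m,m'\in G$. There is no sequence $0=i_0,i_1,i_2,\dots$ in $[-W/5,W/5]$ whose terms are infinitely far from each other and whose steps $i_{j+1}-i_j$ all lie in $\{2m,2m'\}$.
\end{lem}

\begin{proof}
Suppose there is one. Given $S\subseteq[1,N]$, take a standard $r$ with $N\le\eps^r$. Put $Y_j=i_j+[-r,r]$ and $Y=Y_0\cup\dots\cup Y_N$. The map $\vartheta$ that translates each $Y_j$ onto $Y_{j+1}$, for $j<N$, is definable from the two shifts and two sets of positions. Colour $Y_j$ with the digits of $j$ if $j\in S$, and with zeros otherwise. Then $x\in[1,N]$ lies in $S$ exactly when some $\vartheta$-invariant colouring of $Y$ shows the digits of $x$ on $Y_0$ and agrees with the given colouring on a maximal interval of $Y$. By Lemma \ref{lem:sets} this is an instance of one formula. So $\M_R$ is wild by Lemma \ref{lem:shatter}, a contradiction.
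\end{proof}

We can now prove (P2). The $I$-class of the box of a window contains $t(i)$ for an infinite $i$. So the rigid boxes of Lemma \ref{lem:class} have an infinite ratio $t^+_j/t^-_j\asymp\eps^n$. Here $n\in G$ is infinite and $\eps^n$ is $I$-bounded.

Lemma \ref{lem:orbit}, applied to $i_j=2jm$, shows that $W=O(m)$ for every infinite $m\in G$ and every window at $0$. Hence $I=I_n$ and $W\asymp n$. Let $p\in G$ with $p=O(n)$. Suppose that $p/n$ has an irrational standard part. Then $\Z p+\Z n$ contains $m>0>m'$, both at most $W/20$ in absolute value, whose ratio has an irrational standard part. Starting from $0$, add $2m$ at nonpositive terms and $2m'$ at positive terms. This sequence contradicts Lemma \ref{lem:orbit}. So $p/n$ is infinitely close to some $a/N\in\Q$. Then $Np-an$ is an element of $G$ that is infinitesimal relative to $W$, so it is standard. Thus $p-a\lfloor n/N\rfloor$ is standard. By Lemmas \ref{lem:sparse} and \ref{lem:exp}, every element of $R^\sharp\cap I$ is a Pell number. This proves that $R$ is of Pell type.

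\subsection{Models of Pell type are not wild}\label{sect:tame}
We drop the assumption that $\M_R$ is not wild, and let $I$ be any cut satisfying (P1). We reduce definability in $\M_R$ to definability inside $I$ with scalars from $R^\sharp\cap I$.

\begin{lem}\label{lem:order}
Let $t$ be balanced and let $h$ be a form over $K$. Let $w_1,\dots,w_r$ have entries in $R^\sharp$ and $I$-bounded $t$-norms. Then there is a finite list of forms over $R^\sharp\cap I$ such that, for $x\in I^r$, the sign of $h(\sum x_iw_i)$ is the sign of the first nonzero value of these forms at $x$, or zero if there is none.
\end{lem}

\begin{proof}
Let $0\ne h=\sum h_j\ell_j$, and choose $j$ with $|h_j|t_j$ maximal. Replacing $\ell_j$ by $h$ and $t_j$ by $|h_j|t_j$ changes the norm by a finite factor. So we may assume $h=\ell_1$. We use induction on the number of $I$-classes whose first side is $I$-infinitesimal relative to $t_1$.

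For large $Y\in I$, choose a nonzero $\phi=\sum\phi_j\ell_j\in L^*$ with $|\phi_j|t_j\le1/Y$ for $j\ge2$ and with $\phi_1\ge0$ least possible. It exists by Minkowski's theorem, it is primitive, and $\phi_1t_1$ is not infinitesimal. The box with sides $\phi_1/2$ and $1/(Yt_j)$, $j\ge2$, is empty. By Proposition \ref{prop:dav} it lies below a $C_d$-balanced box $s$. Comparing volumes shows that $s$ is in the $I$-class of $t^*$. By Lemma \ref{lem:class}, $\phi_1t_1\le X$ for some $X\in I$ independent of $Y$. Once $Y$ exceeds a large standard multiple of $X$, any two of these vectors $\phi$ are proportional, because their $2\times2$ minors in a reduced basis are integers of absolute value less than $1$. So they are equal. We obtain one $\phi$ for which all $\phi_jt_j$ with $j\ge2$ are $I$-infinitesimal.

This $\phi$ is $s$-bounded, and its standard part lies on the first axis. A lattice vector on an axis makes that coordinate rigid. So $\phi$ is rigid, and $a_i=\phi(w_i)\in R^\sharp\cap I$. For $w=\sum x_iw_i$, the integer $\phi(w)=\sum a_ix_i$ is infinitely close to $\phi_1h(w)$. When it is nonzero it gives the sign of $h(w)$. It is our first form.

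Replace $t$ by $s^*$, so that $\phi_1t_1\asymp1$. Put $\eta=\max_{j\ge2}|\phi_j|t_j$. If $\eta=0$ or $d=1$, we are done. Otherwise let the maximum be attained at $j=2$, and put
\[t'=(\eta t_1,\ t_2/\eta,\ t_3,\dots,t_d).\]
The equation $\sum\phi_j\ell_j=0$ shows that $\|\cdot\|_t$ and $\|\cdot\|_{t'}$ agree on $\ker\phi$ up to finite factors. Also $\phi(w)=O(\|w\|_{t'})$, so a lattice vector of infinitesimal $t'$-norm lies in $\ker\phi$ and is zero. By (B1), $t'$ is balanced, and the induction hypothesis applies to it. If all $a_i$ vanish, apply it to the $w_i$. If, say, $a_1\ne0$, apply it to $w'_i=a_1(a_1w_i-a_iw_1)\in\ker\phi$. This suffices, because $\sum x_iw'_i=a_1^2w$ when $\phi(w)=0$.
\end{proof}

A set is \emph{basic} if it lies in a cube $[-X,X]^d$ with $X\in I$ and is defined by a formula whose scalars are in $R^\sharp\cap I$ and whose parameters and quantifier bounds are in $I$, all quantifiers being bounded. A \emph{chart} is a map $\chi(u)=\sum u_ie_i$, where $(e_i)$ is a reduced basis for a rigid box. Identity maps and products of charts are charts. By Lemma \ref{lem:order}, for a form $h$ over $K$, the relation $h(\chi(u))\le h(\chi(u'))$ on a cube is basic.

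A relation $c(y,u)$ between tuples is \emph{simple} if it has the form
\[u\in A\ \wedge\ \exists x\,Q(y,x,\chi(u)),\]
where $A$ is basic, $\chi$ is a chart, and $Q$ is a quantifier-free formula of $\M_R$ with parameters.

The next lemma reduces an integer program to a list of candidate solutions, as in Kannan's work \cite{Kan}. The argument with $x\pm v$ goes back to Hayes and Larman \cite{HL}.

\begin{lem}\label{lem:qe}
For every simple relation $c(y,u)$ there are a simple relation $c'(y,u')$ and a basic set $B$ such that $\forall y\,\exists u'\,c'(y,u')$ and
\[c'(y,u')\ \Rightarrow\ \forall u\,\bigl(c(y,u)\Leftrightarrow(u,u')\in B\bigr).\]
\end{lem}

\begin{proof}
The disjuncts of $Q$ can be treated separately, and each variable in $x$ can be written as a difference of nonnegative ones. So let $Q(y,x,z)$ be a system
\[\lambda_j(x,z):=\ell_j(x)+h_j(z)\le b_j(y)\]
with coefficients in $R$, which includes the inequalities $x\ge0$. Let $d$ be the length of $x$.

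Suppose the system is solvable for given $y,z$. Let $x$ be its lexicographically least solution, and put $s_j=b_j(y)-\lambda_j(x,z)+\frac12$. No nonzero lattice vector $v$ satisfies $|\ell_j(v)|\le s_j$ for all $j$, since $x+v$ and $x-v$ would both be solutions. Choose a set $J$ of $d$ indices that maximizes $|\det(\ell_j/s_j)_{j\in J}|$. By Cramer's rule, the box $(s_j/d)_{j\in J}$ is empty for the frame $(\ell_j)_{j\in J}$. By Proposition \ref{prop:dav}, (P1) and Lemma \ref{lem:class}, there are $X_1\in I$ and a finite list of pairs $(J,t)$ with $t$ rigid, both independent of $y$ and $z$, such that for one of these pairs $s_j\le X_1t_j$ for all $j\in J$.

For each pair in the list take any $x_0$ with $|b_j(y)-\ell_j(x_0)|\le Ct_j$ for $j\in J$. With a suitable standard $C$ it exists for all $y$, since $t$ is balanced. The forms $(\lambda_j)_{j\in J}$ and the frame of $\chi$ make up an extension with a rigid box. It has a chart $\chi'(v,u)$ whose $z$-component is $\chi(u)$. If $z=\chi(u)$ with $u\in A$, then for the least solution $x$ and the appropriate pair, the vector $(x-x_0,z)$ has norm bounded by a fixed element of $I$. So there is $X_2\in I$ such that, for $u\in A$, $c(y,u)$ holds if and only if for some pair in the list
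\begin{equation}\label{eq:cand}
\exists v\ \Bigl(|v|,|u|\le X_2\ \wedge\ \bigwedge_j\ \lambda_j(\chi'(v,u))\le b_j(y)-\ell_j(x_0)\Bigr).
\end{equation}

Each $\lambda_j\circ\chi'$ induces a basic preorder on the cube of radius $X_2$, and the $j$th inequality selects an initial segment of it. We describe this segment by two consecutive elements whose values enclose the threshold. If the segment is empty or everything, we use a least or a greatest element instead, and a flag tells the three cases apart. Let $u'$ collect these data for all $j$ and all pairs. Let $c'(y,u')$ say that they are correct for some admissible choice of the vectors $x_0$. This is a simple relation, and it turns \eqref{eq:cand} into a basic condition on $(u,u')$.
\end{proof}

\begin{prop}\label{prop:qe}
Every definable set has the form $\{y:\exists u\,c(y,u)\}$ with $c$ simple. Every definable subset of a cube $[-X,X]^d$ with $X\in I$ is basic. If $I=\Z$, then every definable set is existentially definable and $\M_R$ is NIP.
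\end{prop}

\begin{proof}
The sets of this form include the quantifier-free ones and are closed under intersections and projections. In the notation of Lemma \ref{lem:qe}, the complement is given by $\exists u'\,(c'(y,u')\wedge\neg\exists u\,(u,u')\in B)$, which is again of this form. For a subset of a cube, treat $y$ as a part of $u$ by means of the identity chart. Then apply Lemma \ref{lem:qe} with no variables $y$, and fix $u'$.

If $I=\Z$, basic sets are finite, so every formula is equivalent to an existential one with parameters. Split its free variables as $(y_1,y_2)$. In the last proof, after doubling $C$, we can take $x_0$ to be the sum of a function of $y_1$ and a function of $y_2$. Then \eqref{eq:cand} is a finite Boolean combination of relations $F(y_1)\le F'(y_2)$. Such relations are NIP, and so are their Boolean combinations.
\end{proof}

The last ingredient is a cut-and-paste argument. It uses the standard fact that the sign of an expansion in a Pisot base is computed by a finite automaton (compare \cite{Fro}).

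\begin{lem}\label{lem:paste}
Let $n$ be nonstandard. Let $\varphi(x,y)$ be a formula whose scalars are Pell numbers, whose parameters lie in $I_n$, and whose quantifiers are bounded by elements of $I_n$. Then it is not the case that $\varphi(x,y)\Leftrightarrow y=x^2$ for all $x\in\N$ and $y\in I_n$.
\end{lem}

\begin{proof}
After dividing $n$ by a standard number, we may assume that the scalars of $\varphi$ are Laurent polynomials in $\eps^n$. A \emph{word} is an internal sequence $(d_i)_{|i|\le Nn}$ of digits and negated digits, and its \emph{value} is $\sum d_i\eps^i$. For a large standard $N$, all parameters and all integers in the ranges of the quantifiers are values of words. So we can let the variables range over words whose value equals its conjugate. We treat $1$ as a parameter. After clearing standard denominators, every atomic condition concerns the sign of a sum $\sum_{|i|\le N'n}e_i\eps^i$. Here $N'$ is standard, and $e_i$ lies in a fixed finite subset of $\Z[\eps]$ and depends only on the letters at the places $\pm i+n\Z$.

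This sign is computed by a finite automaton that reads the $e_i$ from the top. Indeed, for a fixed standard $C$, the number $\sum_{i\ge p}e_i\eps^{i-p}$ has a conjugate of absolute value at most $C$. So either it lies in a fixed finite set, or it is large enough to determine the sign of the whole sum.

Let $r$ be standard. Call a place \emph{near} if it is within $r$ of $n\Z$, and \emph{far} otherwise. We claim that for each formula the near parts of the assignments can be coloured so that the truth value depends only on the colour and the far part, with a standard number of colours that does not depend on $r$. For an atomic formula, the colour is the list of transition maps of the automaton on the $2N'+1$ near intervals. For Boolean combinations take tuples of colours. For a quantifier take the set of colours of all extensions of the near part. This proves the claim.

Suppose that $\varphi$ defines squaring, and let it have $s$ colours. An integer $0\le x\le\eps^r$ has far part zero. Among the integers $j\lfloor\eps^r/s\rfloor$, $0\le j\le s$, there are $x\ne x'$ such that $(x,x^2)$ and $(x',x'^2)$, taken with the parameters, have the same colour. Combine the near part of the first assignment with the far part of the second. The result satisfies $\varphi$, and its first value is $x$. So its second value is $x^2$, and the far parts of $x^2$ and $x'^2$ have equal values. The digits of these standard numbers lie at standard places, so $|x^2-x'^2|\le C'\eps^r$ with $C'$ independent of $r$. But $|x^2-x'^2|\ge\lfloor\eps^r/s\rfloor^2$. For large $r$ this is a contradiction.
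\end{proof}

Now let $R$ be of Pell type. If $n$ is standard, then $\M_R$ is NIP by Proposition \ref{prop:qe}. It is then not wild, since divisibility on $\N$ has the independence property, as noted in \cite[Section 4]{GP}. Let $n$ be nonstandard. If $\M_R$ were wild, the graph of squaring on $[0,X]$ would be definable for some infinite $X\in I_n$. By Proposition \ref{prop:qe} it would be basic. By (P2) this contradicts Lemma \ref{lem:paste}. The proof of Theorem \ref{thm:main} is complete.

\section{Continued fractions and NIP modules}\label{sect:appl}

The continued fraction $[c_0;c_1,\dots,c_\nu]$ of an element of $\Q_M$ is \emph{piecewise periodic} if the word $c_1\dots c_\nu$ is a concatenation of finitely many words, each of which is a single letter or is periodic with a standard period and standard letters.

\begin{cor}\label{cor:cf}
If the continued fraction of some $\theta\in K$ is not piecewise periodic, then $\M_R$ is wild.
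\end{cor}

\begin{proof}
Call a word $m$-regular if its letters are at most $m$ and it has period $m!$. Cutting off shortest prefixes that are not $m$-regular, we find for every standard $m$ arbitrarily many indices such that no word $c_{i+1}\dots c_{i'}$ between two of them is $m$-regular. So there is an increasing indiscernible sequence $(i_\alpha)$ with this property for all $m$. For the frame $(y,\theta y-x)$, the boxes $(q_{i_\alpha},1/q_{i_\alpha})$ form a drift without neutral coordinates.

Suppose that $\M_R$ is not wild. By Lemma \ref{lem:centre}, $Z$ is a quadratic field. Take an irrational $A\in Z$ with integer entries, and let $i_{-1/2}\le i\le i_{1/2}$. Then $A$ is bounded for the box $(q_i,1/q_i)$, and its standard part is diagonal. The rows of the coordinate matrix of the basis $(p_i,q_i),(p_{i-1},q_{i-1})$ are proportional to $(1,q_{i-1}/q_i)$ and $(1,-\theta_{i+1})$, where $\theta_{i+1}=[c_{i+1};c_{i+2},\dots]$. Their standard parts are left eigenvectors of the standard matrix of $A$ in this basis. So the standard part of $\theta_{i+1}$ is a quadratic irrational greater than $1$, its conjugate lies in $(-1,0)$, and its discriminant divides that of $A$. There are finitely many such numbers, and their continued fractions are purely periodic. As $\theta_{i+1}$ and its standard part have the same partial quotients at all standard places, the word between $i_{-1/2}$ and $i_{1/2}$ is $m$-regular for some $m$. This is a contradiction.
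\end{proof}

For instance, $a,b$ give a wild model if $a/b$ is infinitely close to an irrational number that is not quadratic, or if $a/b$ has infinitely many different partial quotients.

\begin{cor}\label{cor:long}
Let there be finitely many scalars, and let the largest one, $b$, be nonstandard. Suppose that the continued fraction of some $\theta\in K$ has length at least $\delta\log b$, where $\delta>0$ is standard. Then $\M_R$ is not wild if and only if there are a unit $\eps$ and $n\in M$ such that all scalars are Laurent polynomials in $\eps^n$ over $\Q(\eps)$. In particular, $\M_R$ is wild if two scalars are algebraically independent.
\end{cor}

\begin{proof}
Let $R$ be of Pell type. The boxes $(q_i,1/q_i)$ lie in finitely many $I_n$-classes, and $q_{i+2}\ge2q_i$. So a standard positive power of $b$ is $I_n$-bounded. Hence $R\subseteq R^\sharp\cap I_n$, and (P2) applies.

For the converse we use bounded quantifier elimination: every formula is equivalent to one whose quantifiers are bounded by elements of $R$, if predicates for divisibility by elements of $R$ are allowed. See \cite[Theorem 1.4]{Goo}, whose proof by Cooper's method goes through in $\PA$, and also \cite[Section 1]{GP}. Let the scalars be Laurent polynomials in $\eps^n$. For arguments in $[0,b]$, the quantifiers hidden in the divisibility predicates can be bounded as well. So a definition of squaring on $\N$, restricted to $[0,b]^2$, would contradict Lemma \ref{lem:paste}.
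\end{proof}

\begin{cor}\label{cor:nip}
The ordered module $\M_R$ is NIP if and only if $R$ is of finite type.
\end{cor}

\begin{proof}
One implication is in Proposition \ref{prop:qe}. If $\M_R$ is NIP, then it is not wild, and by Lemma \ref{lem:sets} there is no window at $0$. So $I=\Z$ in Proposition \ref{prop:P1}.
\end{proof}

The models therefore fall into three classes: the NIP ones, the wild ones, and those of Pell type but not of finite type. The last class is not empty. For consecutive nonstandard Fibonacci numbers $a,b$, the model is not wild by Corollary \ref{cor:long}, and the convergents of $a/b$ show that it is not of finite type.

\section{Open problems}

Our criterion uses frames of all dimensions. Does dimension two suffice? That is, does every wild model have some $\theta\in K$ whose continued fraction is not piecewise periodic?

We have not estimated the length of the segment on which a wild model defines multiplication. How does this length depend on the scalars?

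Our proofs use the ambient model of $\PA$. Is there a similar classification for arbitrary models of $\LA_\kappa$?

\end{document}
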